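# Cool quark matter at order $g^6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the perturbative equation of state of quark matter at arbitrary $T/\mu$ from order $g^5$ to order $g^6\ln g$. The new terms are explicit up to a one-dimensional integral, and the error is $\mathcal O(g^6)$ uniformly in the temperature. For $T\sim g\mu$, the coefficient of $g^6\ln g$ is a nontrivial function of the ratio of $T$ to the screening mass, which we determine. For $T\ll\mu$ we also derive the complete $g^6$ term. It needs no four-loop input beyond the recently completed zero-temperature pressure. It contains one parameter-free two-loop sum-integral, which we show to be finite but do not evaluate numerically.

## I. Introduction

Perturbative QCD constrains the equation of state (EoS) of neutron-star matter at densities well below those at which its own expansion converges [1]. These constraints have recently been extended to hot matter [2], as found in mergers and supernovae. Their input is the pressure of quark matter at large chemical potential $\mu$ and a much smaller temperature $T$.

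The expansion is most advanced in the two extreme regimes. For $T\gtrsim\mu$ it is known through $g^6\ln g$ [3,4], and through $g^6$ in pure Yang–Mills theory [5]. At $T=0$, the order-$g^4$ result [6] was first supplemented by the soft and mixed $g^6$ contributions [7–9]. The hard four-loop term has now been computed as well [10–12].

Neither expansion applies when $T$ is comparable to the screening mass $m$, given by

$$
m^2=g^2\Big[\Big(\frac{C_A}{3}+\frac{N_f}{6}\Big)T^2+\sum_f\frac{\mu_f^2}{2\pi^2}\Big]. \tag{1}
$$

Dimensional reduction to Electrostatic QCD (EQCD) [13] requires $T\gg m$, while replacing Matsubara sums by integrals requires $T\ll m$. In between, all low-lying gluon modes must be resummed with hard thermal or dense loops (HTL, HDL) [14,15], and each order involves a function of $T/m$.

This regime was treated at order $g^4$ in Refs. [16,17]. Kurkela and Vuorinen [18] then combined EQCD with the HTL ring sum to obtain the pressure through $g^5$ at all $T/\mu$, and quark masses were added in Ref. [19]. The infrared sector of hot and dense QED has been studied at order $e^6$ by Gorda and Majumder [20]. To our knowledge, QCD has remained at order $g^5$. Soft gluons interact with each other, so the next order involves resummed two-loop graphs at nonzero temperature.

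In this paper we show that all logarithms of the coupling generated by these graphs follow from a one-loop renormalization of the HDL theory. This gives the pressure through $g^6\ln g$ at every $T/\mu$, Eq. (14). The same analysis gives the complete $g^6$ term for $T\ll\mu$, Eq. (19).

## II. Methodology

We consider unpaired matter with $N_f$ massless flavors. The chemical potentials $\mu_f>0$ have fixed ratios and mean $\mu$. We write

$$
a=\frac{g^2}{(4\pi)^2},\qquad x=\frac Tm,\qquad U=\frac{a\,d_A m^4}{(4\pi)^2}.
$$

For $T\ll\mu$, $U$ is of order $g^6\mu^4$. Further notation is collected in Appendix A.

Let $\mathcal T$ expand an integrand in $m^2$ through order $m^4$. The HDL ring sum $p_{\rm ring}=-\frac{d_A}{2}\sum\!\!\!\!\!\!\int_K\,\mathrm{tr}\ln(1+\Pi/K^2)$ then satisfies

$$
(1-\mathcal T)\,p_{\rm ring}=\frac{d_Am^3T}{12\pi}+\frac{d_Am^4}{256\pi^2}f_{\rm HTL}(x), \tag{2}
$$

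with the function $f_{\rm HTL}$ of Ref. [18]. Our baseline is the result of that reference with leading-order parameters,

$$
p_{\rm KV}=p_{\rm naive}+(1-\mathcal T)\,p_{\rm ring}+p_{\rm EQCD}^{(2)}+p_{\rm EQCD}^{(3)}. \tag{3}
$$

Here $p_{\rm naive}$ is the strict three-loop pressure [4]. The last two terms are the two- and three-loop EQCD pressures, with mass $m$ and coupling $g^2T$.

For the rest of this section we take $T\ll\mu$, with $x$ arbitrary. Integrating out the scale $\mu$ leaves Yang–Mills theory with the HDL action and corrections to it. Following the add-and-subtract idea of Ref. [18], we write

$$
p=\big(p_{\rm hard}+\mathcal T p_{\rm soft}\big)+(1-\mathcal T)\,p_{\rm soft}. \tag{4}
$$

Three contributions of order $U$ are missing from Eq. (3), and we take them in turn.

*The four-loop term.* Through three loops, the first bracket of Eq. (4) is $p_{\rm naive}$. At four loops, its $g^6\mu^4$ part comes from regions with zero, one or two loop momenta of order $T$. These scale as $T^0$, $T^{-2\epsilon}$ and $T^{-4\epsilon}$, and have at most double poles, which cancel in the sum. The result therefore has the form

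$$
U\,(q_2\ell^2+q_1\ell+q_0),\qquad \ell=\ln\frac{\mu}{2\pi T}.
$$

The hard modes feel the temperature only through the Sommerfeld expansion of quark loops and the Euler–Maclaurin expansion of gluonic sums. Both start at relative order $T^2/\mu^2$. The $q_i$ will be fixed by the limit $T\to0$.

*Insertions in the ring sum.* Write the transverse and longitudinal HDL self-energies as $\Pi_I=m^2\hat\Pi_I(\phi)$, where $I={\rm T,L}$ and $\tan\phi=k/|k_0|$. The scale $\mu$ corrects them by a two-loop term $\Pi_{2,I}$ and a power correction $K^2Z_I$. Since

$$
\frac{\Pi_{2,I}+K^2Z_I}{K^2+\Pi_I}=Z_I+\frac{\Pi_{2,I}-Z_I\Pi_I}{K^2+\Pi_I},
$$

only the last numerator survives the operation $1-\mathcal T$. The same combination appears at $T=0$ [9]. From the self-energies of Refs. [21,22], Appendix C obtains

$$
\frac{\Pi_{2,I}-Z_I\Pi_I}{a\,m^2}=-\Big[\frac{11C_A}{3\epsilon}+\frac43\sum_f\ln\frac{\bar\Lambda}{2\mu_f}\Big]\hat\Pi_I+\sigma_I, \tag{5}
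$$

$$
\sigma_I=-2C_F\,\Xi_I-2(2C_F-C_A)(1-t)\hat\Pi_{\rm L}\,\delta_{I{\rm L}}+\frac{2N_f}{3}\hat\Pi_I(\hat\Pi_I-2t). \tag{6}
$$

Here $t=\phi\cot\phi$, $\Xi_{\rm T}=t$ and $\Xi_{\rm L}=1$.

Consider any finite insertion $a\,m^2u_I(\phi)$, with static longitudinal value $u_s=u_{\rm L}(\pi/2)$. The zero mode contributes $d_A\,a\,m^3Tu_s/(8\pi)$ to the pressure. After subtraction, each polarization of the nonzero modes contributes

$$
-\frac{d_A\,a\,m^2}{2}\sum\!\!\!\!\!\!\int_K^{\,\prime}\frac{u_I\,\Pi_I^2}{K^4(K^2+\Pi_I)}.
$$

We substitute $k=|k_0|\tan\phi$ and use

$$
\sum_{n\ge1}\frac{z^2}{n(n^2+z^2)}=\gamma+\mathrm{Re}\,\psi(1+iz).
$$

With the definitions

$$
\langle X\rangle=\frac4\pi\int_0^{\pi/2}\!d\phi\,\sin^2\!\phi\,(2X_{\rm T}+X_{\rm L}),\qquad z_I=\frac{\hat\Pi_I^{1/2}\cos\phi}{2\pi x}, \tag{7}
$$

the insertion changes the pressure by $U\,S[u]$, where

$$
S[u]=2\pi x\,u_s-\big\langle u\,\hat\Pi\,[\gamma+\mathrm{Re}\,\psi(1+iz)]\big\rangle. \tag{8}
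$$

The pole in Eq. (5) is kept for the next step.

*The two-loop soft term.* In Appendix B we compute the ultraviolet pole of the one-loop gluon self-energy of the HDL theory. In Feynman gauge, for arbitrary $K$ and $T$, it is

$$
\frac{aC_A}{\epsilon}\Big[\frac{11}{3}\Pi^{\mu\nu}-\frac53\big(K^2\delta^{\mu\nu}-K^\mu K^\nu+\Pi^{\mu\nu}\big)\Big]. \tag{9}
$$

The second term is a field renormalization and drops out of the pressure. The first cancels the pole of Eq. (5). Thus the gluonic running of the coupling in $m^2$ continues below the scale $\mu$, and no other structure is renormalized. The corresponding mass counterterm is known from HTL perturbation theory [23] and has been used to resum logarithms at $T=0$ [24].

Let $p_2'$ be the sum of the two-loop HDL graphs, Eq. (B2), without the fully static term, which is $p^{(2)}_{\rm EQCD}$. Let $p_{\rm ct}$ be the insertion of the pole of Eq. (5) in the ring sum. Appendix B shows that

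$$
\lim_{\epsilon\to0}\,(1-\mathcal T)(p_2'+p_{\rm ct})\Big|_{\bar\Lambda=4\pi e^{-\gamma}T}=U\,C_A\,h(x) \tag{10}
$$

is finite. The function $h$ depends on $x$ alone, and

$$
h(x)=\frac{32\pi^3}{3}x^3+\frac{10\pi}{3}x+o(1),\qquad x\to\infty. \tag{11}
$$

The terms $p_2'$ and $p_{\rm ct}$ scale as $\bar\Lambda^{4\epsilon}$ and $\bar\Lambda^{2\epsilon}$. For general $\bar\Lambda$, their opposite poles therefore leave the additional term $\frac{22}{3}C_A\ln\frac{e^\gamma\bar\Lambda}{4\pi T}\,U S[\hat\Pi]$.

Finally, the mass in the HDL action is only the quark part of Eq. (1). We account for this by the insertion $-\frac13g^2C_AT^2\,\hat\Pi_I$. Adding all contributions gives

$$
\frac{p-p_{\rm KV}}{U}=q_2\ell^2+q_1\ell+q_0+\Big[\frac{22}{3}C_A\ell+\Delta_0-\frac{16\pi^2}{3}C_Ax^2\Big]S[\hat\Pi]+S[\sigma]+C_Ah, \tag{12}
$$

$$
\Delta_0=\frac{22}{3}C_A\ln\frac{e^\gamma\bar\Lambda}{2\mu}-\frac43\sum_f\ln\frac{\bar\Lambda}{2\mu_f}. \tag{13}
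$$

The terms omitted from Eq. (12) are estimated in the next section.

## III. Results

We now allow any $T/\mu$. Define

$$
M_f=\sqrt{\mu_f^2+4\pi^2T^2},\qquad M=\frac1{N_f}\sum_fM_f,\qquad \nu=\sqrt{m^2+4\pi^2T^2},\qquad \mathcal L=\ln\frac M\nu,
$$

and take $\bar\Lambda\sim M$. Our main result is

$$
\boxed{\,p=p_{\rm KV}+p_{\log}+U\Big\{\frac{\delta m^2}{a\,m^2}\,J[\hat\Pi]+\frac{11}{6}C_A\mathcal L^2+c_1\mathcal L+c_0\Big\}+\mathcal O(g^6M^4)\,} \tag{14}
$$

with an error that is uniform in $T/\mu$. The new thermal function is

$$
J[u]=2\pi x\,u_s-\big\langle u\,\hat\Pi\,[\mathrm{Re}\,\psi(1+iz)-\ln z]\big\rangle+\tfrac12\langle u\hat\Pi\rangle\ln(1+4\pi^2x^2). \tag{15}
$$

It vanishes at $x=0$, and $J[u]-2\pi xu_s$ is bounded. The single-logarithm coefficient is

$$
c_1=\Big(c_A+\frac{11}{3}\ln\frac{\bar\Lambda}{2M}\Big)C_A-\Big(11-\frac{5\pi^2}{6}\Big)C_F+\Big(\frac5{12}-\frac{7\pi^2}{144}\Big)N_f-\frac23\sum_f\ln\frac{\bar\Lambda}{2M_f}, \tag{16}
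$$

with $c_A=9.1674$.

The remaining ingredients are given in Appendix A:

- $\delta m^2$ is the two-loop EQCD mass correction, with $2\pi T$ replaced by $\nu$ in its gluonic logarithm.
- $p_{\log}$ is the known high-temperature $g^6\ln g$ term.
- $c_0$ is the nonlogarithmic constant of the $T=0$ pressure, evaluated at $\mu_f\to M_f$. It is not needed for the stated accuracy, but it makes Eq. (14) complete through $g^6$ at $T=0$.

We now establish Eq. (14) in each temperature range.

*High temperatures.* For $T\gtrsim\mu$, $\mathcal L$ is bounded and $\nu=2\pi T[1+\mathcal O(g^2)]$. Since $J[\hat\Pi]=2\pi x+\mathcal O(1)$, the term in braces contributes $d_A\,mT\,\delta m^2/(8\pi)+\mathcal O(g^6)$. This is the order-$g^5$ shift of $d_Am^3T/(12\pi)$. Together with $p_{\rm KV}$ and $p_{\log}$, it reproduces the $g^6\ln g$ pressure of Refs. [3,4].

*Low temperatures.* For $T\ll\mu$ we may set $M_f=\mu_f$. Then $\ell=\mathcal L+y$, where

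$$
y=\ln\frac{\nu}{2\pi T}=\frac12\ln\Big(1+\frac{1}{4\pi^2x^2}\Big).
$$

Equations (8) and (15) are related by

$$
S[u]=J[u]-\langle u\hat\Pi\rangle\,y-\kappa[u],\qquad \kappa[u]=\big\langle u\hat\Pi\,[\gamma+\ln(\hat\Pi^{1/2}\cos\phi)]\big\rangle .
$$

Using $\langle\hat\Pi^2\rangle=1/2$ and writing $\kappa=\kappa[\hat\Pi]$, we turn Eq. (12) into

$$
\begin{aligned}
\frac{p-p_{\rm KV}}{U}={}&q_2\mathcal L^2+\Big(2q_2-\frac{11}{3}C_A\Big)\mathcal L\,y+\Big(q_1-\frac{22}{3}C_A\kappa\Big)\mathcal L\\
&+\Big(\frac{22}{3}C_A\mathcal L+\Delta_0\Big)J[\hat\Pi]+J[\sigma]+C_AH(x)+\text{const}.
\end{aligned} \tag{17}
$$

The constant is independent of $x$ and $\mathcal L$, and

$$
H(x)=h(x)+\Big(\frac{22}{3}y-\frac{16\pi^2}{3}x^2\Big)S[\hat\Pi]+\frac{q_2}{C_A}y^2+\rho\,y, \tag{18}
$$

with $C_A\rho=q_1-\Delta_0/2-\langle\sigma\hat\Pi\rangle$.

Now let $x\to0$ at fixed $\mathcal L$, so that $y\to\infty$ and $J\to0$. The resummed graphs are infrared finite at $T=0$ [8,9]. Their sums therefore go over into integrals, and Eq. (17) must tend to the zero-temperature coefficient for every $\mathcal L$. This has three consequences.

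1. The $\mathcal Ly$ term must vanish, so $q_2=11C_A/6$.
2. $H(x)$ has a finite limit $H(0)$. Every other term in Eq. (18) depends on $x$ alone, so $\rho$ is a pure number, independent of $\bar\Lambda$, $\mu_f$, $N_c$ and $N_f$.
3. The coefficient of $\mathcal L$ is $c_1=\Delta_0/2+\langle\sigma\hat\Pi\rangle+C_A(\rho-22\kappa/3)$, and the constant in Eq. (17) is $c_0-C_AH(0)$.

With $\langle\sigma\hat\Pi\rangle$ from Eq. (C4), the third item gives Eq. (16) for arbitrary $\mu_f$, with

$$
c_A=\frac{11}{3}\gamma+3-\frac{\pi^2}{4}+\rho-\frac{22}{3}\kappa .
$$

We take this one number from the $T=0$ pressure [11]. It corresponds to $\rho=1.942$ (Appendix A).

At $T\ll\mu$, Eq. (A3) reduces to

$$
\frac{\delta m^2}{a\,m^2}=\frac{22}{3}C_A\mathcal L+\Delta_0+\sigma_s+\frac53C_A,\qquad \sigma_s=2C_A-6C_F+\frac23N_f,
$$

where $\sigma_s$ is the static value of Eq. (6). Denote the explicit terms of Eq. (14) by $p_{(14)}$. Comparing them with Eq. (17), we find the **complete order-$g^6$ pressure for $T\ll\mu$**:

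$$
p=p_{(14)}+U\,R(x)+\mathcal O\big(g^6\mu^2(T^2+m^2)\big), \tag{19}
$$

$$
R(x)=J[\sigma-\sigma_s\hat\Pi]+C_A\Big\{H(x)-H(0)-\frac53J[\hat\Pi]\Big\}. \tag{20}
$$

The error in Eq. (19) is understood up to powers of logarithms.

The function $R$ contains no logarithm of the coupling, and $R(0)=0$. It also has a finite limit at large $x$. The first term of Eq. (20) is bounded because its argument has zero static value. In the second term, $S[\hat\Pi]=2\pi x+\mathcal O(x^{-2})$ and $y=\mathcal O(x^{-2})$, so the $x^3$ and $x$ terms cancel against Eq. (11). Hence $R$ is bounded on $0\le x<\infty$.

*Uniformity of the error.* Equation (12) omits four kinds of terms:

- soft graphs with three or more loops, counting a hard insertion as one loop;
- operators suppressed by further powers of $K^2/\mu^2$;
- thermal corrections to the four-loop hard term and to Eq. (5);
- hard terms with five or more loops.

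If we trade $1/\mu^2$ for $g^2/m^2$, each of these is $g^{2n}m^4$, with $n\ge2$, times a function of $x$ and logarithms. For $x\lesssim1$ they are $\mathcal O(g^4m^4)$ up to logarithms. The nonperturbative static magnetic sector enters only at order $g^6T^4$.

For $m\lesssim T\ll\mu$, the omitted terms can be expanded in monomials $g^{2n}m^jT^{4-j}$ times logarithms. At fixed $T/\mu$, such a monomial is of order $g^{2n+j}$. There are three cases.

- The terms with $2n+j\le5$, and the $\ln g$ part of those with $2n+j=6$, belong to the known high-temperature pressure. We showed above that $p_{(14)}$ contains them.
- The other terms with $2n+j=6$ have $j\le2$. They equal $g^6\mu^4(T/\mu)^{4-j}$ times powers of $\ell$, and are thus bounded by a multiple of $g^6\mu^4$.
- The terms with $2n+j\ge7$ are at most $g^7\mu^2T^2$ if $j\le2$, and at most $g^4m^3T$ if $j\ge3$, up to logarithms.

This gives the error in Eq. (19). Since $R$ is bounded, it also gives the uniform error in Eq. (14).

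*The cool regime.* For $T\sim m$, the new logarithms are

$$
\frac{p-p_{\rm KV}}{U}=\frac{11}{6}C_A\ln^2\frac\mu m+\Big[c_1+\frac{22}{3}C_A\,j(x)\Big]\ln\frac\mu m+\mathcal O(1), \tag{21}
$$

$$
j(x)=2\pi x-\big\langle\hat\Pi^2\,[\mathrm{Re}\,\psi(1+iz)-\ln z]\big\rangle .
$$

The double logarithm is independent of temperature. The temperature dependence of the single logarithm is proportional to $C_A$, so it has no counterpart in QED.

Differentiating Eq. (2) with respect to $m^2$ gives $S[\hat\Pi]=2\pi x+(4f_{\rm HTL}-xf'_{\rm HTL})/32$. The known small-$x$ expansion [16,18],

$$
f_{\rm HTL}=4\ln x+13.3438-\frac{64\pi}{3}x-\frac{32\pi^2}{9}x^2\ln x+\mathcal O(x^2), \tag{22}
$$

then yields $j(x)=\frac{2\pi^2}{9}x^2\ln\frac1x+\mathcal O(x^2)$.

The terms linear in $T$ cancel, so the mass correction produces no $T\ln T$ term in the pressure, as anticipated in Ref. [18]. It does modify the non-Fermi-liquid term $\frac{d_A}{72}m^2T^2\ln\frac mT$, which acquires the factor $1+\frac{22}{3}aC_A\ln\frac\mu m$. Further corrections of relative order $g^2$, without $\ln g$, reside in $\delta m^2$ and $R$.

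*Checks.* Several steps can be compared with independent calculations.

1. The value $q_2=11C_A/6$, derived here from Eq. (9), is the double logarithm of Ref. [7].
2. The $C_F$ and $N_f$ terms of Eq. (16), computed here from Eq. (6), agree with the infrared poles of the four-loop graphs [10,11].
3. For three colors and three flavors, Ref. [11] expands the $T=0$ pressure in $\delta_n=\sum_f(\mu_f/\mu-1)^n$. In units of $3\mu^4/(4\pi^2)$, Eq. (16) predicts that the coefficient of $(\alpha_s/\pi)^3\ln(3\alpha_s/\pi)$ is
$$
b+\Big(\frac23b+\frac{13}{2}\Big)\delta_2-\frac23\delta_3 ,
$$
where $b=-59.40019$ is its value at equal $\mu_f$. This reproduces the published coefficients $-33.10013$ and $-2/3$.
4. The cancellation of the linear term in $R$ requires Eqs. (6) and (11) to add up to the known two-loop EQCD mass, which they do.

## IV. Discussion

Equation (14) raises the accuracy of the QCD pressure at arbitrary $T/\mu$ from $g^5$ to $g^6\ln g$, for independent quark chemical potentials. It contains the best known result with quarks at $T\gtrsim\mu$ and the complete four-loop result at $T=0$. Because $R(0)=0$, it is also complete through $g^6$ whenever $T\ll m$. Evaluating it takes one angular integral beyond those needed for Ref. [18].

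Equation (19) shows that the complete $g^6$ pressure of cool quark matter requires no four-loop calculation at nonzero temperature. Its $C_F$ and $N_f$ terms are Abelian in structure, and in view of Ref. [20] we claim no priority for them. What is new is the non-Abelian part and the resulting uniform EoS for QCD.

Two things are left open. We have not computed $h(x)$ numerically, so the nonlogarithmic $C_A$ term at $T\sim m$ is given as a finite sum-integral rather than a table of values. The nonlogarithmic $g^6$ term at $T\gtrsim\mu$ requires the hot four-loop graphs with quarks and is not addressed here. As usual for such expansions, our error estimates rest on effective-theory power counting, and we neglect pairing and quark masses.

## Appendix A: Notation and known coefficients

We use $C_A=N_c$, $C_F=(N_c^2-1)/(2N_c)$ and $d_A=N_c^2-1$. We work in $d=3-2\epsilon$ spatial dimensions, and $g=g(\bar\Lambda)$ is the $\overline{\rm MS}$ coupling. Quantities that multiply poles are kept in $d$ dimensions. A prime on a sum-integral omits the zero mode, and $L_b=\ln[e^\gamma\bar\Lambda/(4\pi T)]$. In $d=3$,

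$$
\hat\Pi_{\rm L}=\frac{1-t}{\sin^2\phi},\qquad \hat\Pi_{\rm T}=\frac{1-\hat\Pi_{\rm L}}{2}. \tag{A1}
$$

Define

$$
\delta_g=a\Big\{\frac{22}{3}C_A\ln\frac{e^\gamma\bar\Lambda}{2\nu}-\frac43\sum_f\Big[\ln\frac{\bar\Lambda}{4\pi T}-\mathrm{Re}\,\psi\Big(\frac12+\frac{i\mu_f}{2\pi T}\Big)\Big]\Big\}, \tag{A2}
$$

$$
\begin{aligned}
\delta m^2&=m^2\Big[\delta_g+\frac a3(5C_A+2N_f)\Big]+a\,g^2\sum_f\Big[(C_A-3C_F)\frac{\mu_f^2}{\pi^2}-C_FT^2\Big],\\
\delta g_{\rm E}^2&=g^2T\Big(\delta_g+\frac a3C_A\Big).
\end{aligned} \tag{A3}
$$

For $\nu=2\pi T$, these are the next-to-leading corrections to the EQCD mass and coupling [4,21,22]. The term with two flavor sums is the product of the one-loop mass and the field normalization.

The high-temperature logarithm [3,4] is

$$
\begin{aligned}
p_{\log}=d_A\ln\frac1g\,\Big\{&-\frac{C_AT}{(4\pi)^2}\big(g^2T\,\delta m^2+m^2\delta g_{\rm E}^2\big)+\Big(\frac{215}{12}-\frac{805\pi^2}{768}\Big)\frac{C_A^3g^6T^4}{(4\pi)^4}\\
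&-\frac{N_c^2-4}{N_c}\,\frac{g^6T^2}{768\pi^6}\Big(\sum_f\mu_f\Big)^2\Big\}.
\end{aligned} \tag{A4}
$$

Every term carries at least a factor $T^2$. Replacing $\ln(1/g)$ by $\ln(T/m)$ would therefore change it only within the error of Eq. (14).

For $N_c=N_f=3$ and equal $\mu_f$, set $X=\bar\Lambda/(2M)$. At $T=0$ we have $\mathcal L=-\frac12\ln(6\alpha_s/\pi)$ and $U=6(\alpha_s/\pi)^3\cdot3\mu^4/(4\pi^2)$. Table III of Ref. [11] then translates into

$$
c_1=23.6124+9\ln X,\qquad c_0=-25.63(1)-24.307\ln X-\frac{27}{4}\ln^2X . \tag{A5}
$$

The first relation gives $c_A=9.1674$, slightly updating the value implied by Refs. [8,9]. The constant $c_0$ is given for general $N_c$ and $N_f$ in Ref. [12], and through third order in the differences of the $\mu_f$ in Ref. [11].

Finally, Eq. (22) gives $\kappa=\frac12\ln2\pi-\frac18(13.3438-1)=-0.6240$, and hence $\rho=1.942$.

## Appendix B: Soft gluon loops

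Let $v=(i,\hat{\mathbf v})$, so that $v^2=0$, and let $e(K)=ik_0/(v\cdot K)$. We write $\int_v$ for the average over $\hat{\mathbf v}$. With $K+P+Q=0$, the HDL Feynman rules [14,23] are

$$
\begin{aligned}
\Pi^{\mu\nu}(K)&=m^2\Big[\delta^{\mu0}\delta^{\nu0}+\int_vv^\mu v^\nu e(K)\Big],\qquad D=(K^2+\Pi)^{-1},\\
\Gamma_0^{\mu\nu\rho}&=\delta^{\mu\nu}(K-P)^\rho+\delta^{\nu\rho}(P-Q)^\mu+\delta^{\rho\mu}(Q-K)^\nu,\\
\delta\Gamma^{\mu\nu\rho}&=m^2\int_vv^\mu v^\nu v^\rho\,\frac{e(Q)-e(P)}{v\cdot K},\qquad \Gamma=\Gamma_0+\delta\Gamma,\\
V^{\mu\nu\rho\sigma}(K,P)&=m^2\int_vv^\mu v^\nu v^\rho v^\sigma\,\frac{e(P+K)+e(P-K)-2e(P)}{2(v\cdot K)^2}.
\end{aligned} \tag{B1}
$$

Here $V$ is the color-contracted HDL four-vertex. The self-energy is transverse and has trace $m^2$. The vertices $\delta\Gamma$ and $V$ are symmetric and traceless in their indices. The Ward identity is $K_\mu\delta\Gamma^{\mu\nu\rho}=\Pi^{\nu\rho}(Q)-\Pi^{\nu\rho}(P)$, together with its cyclic permutations.

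The two-loop pressure is

$$
\begin{aligned}
p_2=g^2C_Ad_A\sum\!\!\!\!\!\!\int_{P,Q}\Big\{&\frac1{12}\Gamma^{\mu\nu\rho}\Gamma^{\alpha\beta\sigma}D_{\mu\alpha}(K)D_{\nu\beta}(P)D_{\rho\sigma}(Q)+\frac{P\cdot D(K)\cdot Q}{2P^2Q^2}\\
&-\frac14\big[\mathrm{tr}D(P)\,\mathrm{tr}D(Q)-\mathrm{tr}\,D(P)D(Q)\big]\\
&-\frac14V^{\mu\nu\rho\sigma}(P,Q)D_{\mu\nu}(P)D_{\rho\sigma}(Q)\Big\},
\end{aligned} \tag{B2}
$$

and $p_2'$ omits the term $p_0=q_0=0$. Opening one gluon line gives the one-loop self-energy

$$
\begin{aligned}
\frac{\Pi^{\mu\nu}_{\rm soft}(K)}{g^2C_A}=\sum\!\!\!\!\!\!\int_P\Big[&-\frac12\Gamma^{\mu\alpha\rho}\Gamma^{\nu\beta\sigma}D_{\alpha\beta}(P)D_{\rho\sigma}(Q)-\frac{P^\mu Q^\nu}{P^2Q^2}\\
&+\delta^{\mu\nu}\mathrm{tr}D(P)-D^{\mu\nu}(P)+V^{\mu\nu\rho\sigma}(K,P)D_{\rho\sigma}(P)\Big].
\end{aligned} \tag{B3}
$$

We find its ultraviolet pole by expanding in $m^2$. The term of order $m^0$ is the Yang–Mills self-energy, with pole $-\frac{5aC_A}{3\epsilon}(K^2\delta^{\mu\nu}-K^\mu K^\nu)$.

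At fixed $K$ and large $P$, both $\delta\Gamma$ and $V$ are at most $\mathcal O(m^2P^{-1}\ln P)$. Terms of order $m^4$ or higher thus fall off at least as $P^{-5}\ln P$, and they converge.

At order $m^2$, the vertex $V$ drops out because it is traceless. Tracelessness and the Ward identity give

$$
\Gamma_0^{\mu\alpha\rho}\delta\Gamma^{\nu\alpha\rho}=(Q-P)_\rho\,\delta\Gamma^{\mu\nu\rho}=\Pi^{\mu\nu}(P)+\Pi^{\mu\nu}(Q)-2\Pi^{\mu\nu}(K). \tag{B4}
$$

With $w^\mu=\Pi^{\mu\nu}(P)K_\nu$, transversality gives

$$
\begin{aligned}
\Gamma_0^{\mu\alpha\rho}\Gamma_0^{\nu\beta\rho}\Pi_{\alpha\beta}(P)={}&(2K^2+2P^2-Q^2)\Pi^{\mu\nu}(P)+m^2(P-Q)^\mu(P-Q)^\nu\\
&+4\delta^{\mu\nu}K\cdot w-3(K^\mu w^\nu+w^\mu K^\nu).
\end{aligned} \tag{B5}
$$

These expressions enter Eq. (B3) with the factors $-1/(P^2Q^2)$ and $1/(P^4Q^2)$, respectively. The tadpole adds $[\Pi^{\mu\nu}(P)-m^2\delta^{\mu\nu}]/P^4$. All divergent terms containing $\Pi(P)$ or $\Pi(Q)$ cancel, which leaves

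$$
\begin{aligned}
\frac{\Pi^{(1)\mu\nu}}{g^2C_A}={}&2\,\Pi^{\mu\nu}(K)\sum\!\!\!\!\!\!\int_P\frac1{P^2Q^2}+m^2\sum\!\!\!\!\!\!\int_P\Big[\frac{(P-Q)^\mu(P-Q)^\nu}{P^4Q^2}-\frac{\delta^{\mu\nu}}{P^4}\Big]\\
&+\sum\!\!\!\!\!\!\int_P\frac{2K^2\Pi^{\mu\nu}(P)+4\delta^{\mu\nu}K\cdot w-3(K^\mu w^\nu+w^\mu K^\nu)}{P^4Q^2}.
\end{aligned} \tag{B6}
$$

The third integral converges in the ultraviolet. The second has no pole, since the angular average of $4P^\mu P^\nu/P^2-\delta^{\mu\nu}$ is $\mathcal O(\epsilon)$. The first has the pole $2aC_A\Pi^{\mu\nu}(K)/\epsilon$. Adding the Yang–Mills pole proves Eq. (9).

We can now show that Eq. (10) is finite.

- After $1-\mathcal T$, the integrand is of order $m^6$ at large momenta, so there is no overall divergence.
- The subdivergences are given by Eq. (9) contracted with $D(K)$. The second term of Eq. (9) then becomes independent of $m$ and is removed by $1-\mathcal T$. The first term cancels against $p_{\rm ct}$.
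- At most one line in $p_2'$ is static. The self-energy on that line is built from nonzero modes and is analytic in $k^2$ near zero. The subtraction terms therefore contain only $\int d^dk/k^{2n}$ singularities, which give no infrared poles at $d=3$.

At large $x$, the nonanalytic terms in $m^2$ come from a static $A_0$ line with $k\sim m$. All other regions are $\mathcal O(m^6/T^2)$ after subtraction. At $K=0$, the nonzero modes in Eq. (B6) give

$$
\Pi^{(1)}_{00}=g^2C_Am^2(5-d)\sum\!\!\!\!\!\!\int_P^{\,\prime}\frac1{P^4}=aC_Am^2\Big(\frac2\epsilon+4L_b+2\Big).
$$

Adding the static Yang–Mills self-energy [22] and the counterterm, we obtain

$$
\Pi_{00}=\frac{g^2C_AT^2}{3}-aC_Ak^2\Big[\frac53\Big(\frac1\epsilon+2L_b\Big)-\frac13\Big]+aC_Am^2\Big[\frac2\epsilon+4L_b+2-\frac{11}{3\epsilon}\Big]. \tag{B7}
$$

In the integral $-\frac{d_AT}{2}\int_{\mathbf k}\Pi_{00}/(k^2+m^2)$ we may replace $k^2$ by $-m^2$ in the numerator. For $L_b=0$, the result is

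$$
\frac{d_AmT}{8\pi}\Big(\frac13g^2C_AT^2+\frac53aC_Am^2\Big),
$$

which is Eq. (11).

## Appendix C: Hard corrections to the self-energy

The renormalized two-loop self-energy for $K\ll T$ in Feynman gauge is Eq. (2.17) of Ref. [21]; see also Ref. [22]. Its terms proportional to $\mu_f^2$ are additive in flavor. In our notation they read

$$
a\,m^2\Big\{-2C_F\Xi_I-2(2C_F-C_A)(1-t)\hat\Pi_{\rm L}\delta_{I{\rm L}}+C_A\big[4(L_b+t)\hat\Pi_I+2\Xi_I\big]\Big\}. \tag{C1}
$$

This is the sum of the hard term $\Pi_{2,I}$ and the region $P\sim T$ of Eq. (B6). We evaluate the latter for $K\ll T$, using $\int_{\mathbf p}n_B'(p)/p^2=1/(4\pi^2)$ in dimensional regularization.

The first integral of Eq. (B6) is

$$
\sum\!\!\!\!\!\!\int_P\frac1{P^4}+\frac t2\int_{\mathbf p}\frac{n_B'}{p^2}=\frac{1}{(4\pi)^2}\Big(\frac1\epsilon+2L_b+2t\Big).
$$

The second integral is half the derivative, with respect to the squared mass and at zero mass, of the loop of a charged scalar. For $K\ll T$, that loop is

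$$
-2\int_{\mathbf p}n_B'(E)\big[\delta^{\mu0}\delta^{\nu0}+v^\mu v^\nu e(K)\big],\qquad v=(i,\mathbf p/E).
$$

Its derivative has $00$ component $\sin^2\phi/(4\pi^2)$ and trace $(1+2t)/(4\pi^2)$. Its transverse and longitudinal components are therefore $\Xi_I/(4\pi^2)$.

In the third integral, every small energy denominator comes with a difference of Bose functions. The double propagator then enhances it by at most $1/K$, up to logarithms. Its numerator is $\mathcal O(K^2)$, so it vanishes for $K/T\to0$. Thus

$$
\Pi^{(1)}_I\big|_{P\sim T}=aC_Am^2\Big[\Big(\frac2\epsilon+4L_b+4t\Big)\hat\Pi_I+2\Xi_I\Big]. \tag{C2}
$$

The finite part is exactly the last bracket of Eq. (C1), which also checks Eq. (B6). Hence $\Pi_{2,I}$ consists of the first two terms of Eq. (C1) and the pole $-2aC_A\Pi_I/\epsilon$.

The quark power corrections are Eqs. (47) and (48) of Ref. [22]. Taking $T\ll\mu$ and adding the field counterterm gives

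$$
Z_I=a\Big\{\frac{5C_A}{3\epsilon}+\frac43\sum_f\Big[\ln\frac{\bar\Lambda}{2\mu_f}+t-\frac12\hat\Pi_I\Big]\Big\}. \tag{C3}
$$

Forming $\Pi_{2,I}-Z_I\Pi_I$ yields Eqs. (5) and (6).

It remains to compute the angular averages. Write $B=\hat\Pi_{\rm L}$ and $\overline{F}=\frac4\pi\int_0^{\pi/2}d\phi\,\sin^2\!\phi\,F$. Standard integrals give

$$
\overline t=\frac12,\qquad \overline B=2-2\ln2,\qquad \overline{B(1-t)}=2-\frac{\pi^2}{6}.
$$

Integration by parts, using $\cot\phi\,\partial_\phi(1-t)=1-B$, gives

$$
\overline{B^2}=\frac23\overline B,\qquad \overline{B^2(1-t)}=\frac32-\frac{\pi^2}{8},\qquad \overline{B^3}=\frac76-\frac{\pi^2}{24}-\frac23\ln2 .
$$

It follows that $\langle\hat\Pi^2\rangle=1/2$ and

$$
\langle\sigma\hat\Pi\rangle=\Big(3-\frac{\pi^2}{4}\Big)C_A-\Big(11-\frac{5\pi^2}{6}\Big)C_F+\Big(\frac5{12}-\frac{7\pi^2}{144}\Big)N_f. \tag{C4}
$$
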